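# A short proof of asymptotic normality of a kernel type estimator for decompounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Es, Gugushvili and Spreij introduced a kernel type estimator of the jump size density of a discretely observed compound Poisson process and proved that it is asymptotically normal at a fixed point. We give a short, elementary proof. The estimator is written as a constant plus a centred sample mean, with an error whose root mean square is $O(1/(nh))$. The bias bound, the variance expansion and both limit theorems follow from this one representation, under weaker conditions than before. We also show that one moment condition on the kernel, omitted from the original statement, cannot be dispensed with.

*Keywords:* asymptotic normality; decompounding; empirical characteristic function; kernel estimation

## 1. Introduction

Consider the random sum
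$$X=\sum_{j=1}^{N}Y_j,$$
where $N$ is Poisson with known mean $\lambda>0$ and the $Y_j$ are independent of $N$ and of each other, with unknown density $f$. Decompounding is the problem of recovering $f$ from independent copies of $X$, such as the increments of a compound Poisson process over unit time intervals.

Buchmann and Grübel [2] estimated the distribution function of the $Y_j$. The density was treated by van Es, Gugushvili and Spreij [13], whose main result is the pointwise asymptotic normality of an estimator based on Fourier inversion. Later work includes a limit theorem under Gaussian noise (Gugushvili [9]), limit theorems for the distribution function (Coca [4]) and risk bounds for related density estimators (Duval and Kappus [8], Coca [5], Belomestny *et al.* [1]). We know of no other proof of the limit theorems of [13].

The proof in [13] transfers Hölder and Nikol'ski smoothness from $f$ to the density of the observations. It then uses an exponential inequality for an ordinary kernel estimator, a winding argument for a complex logarithm, a bound on the mean integrated squared error and a computation of the variance of the integrated squared error. Finally it removes seven auxiliary terms one at a time. We replace all of this by one pathwise inequality, (4.8) below. The only probabilistic tools are Hoeffding's inequality, the fourth moment of a sample mean and Lindeberg's theorem.

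Several ingredients are borrowed. From [13] we keep the plan of linearizing a logarithm on an event of high probability, and the observation that the linear term is essentially an ordinary kernel estimator. A second order Taylor expansion in the empirical characteristic function is a standard device. The closest use of it is in [1], where it gives a pointwise bound on a conditional mean squared error. Our grid argument is of the kind used by Csörgő and Totik [6] and Devroye [7], and bounding the bias in the Fourier domain goes back to Parzen [11]. The saving comes from expanding around the *mean* of the smoothed empirical characteristic function and bounding the whole remainder, truncation included, in mean square.

We now recall the estimator. Write $\phi_p(t)=\int e^{itu}p(u)\,du$ for an integrable function $p$, and put $a=e^\lambda-1$. The data $Z_1,\dots,Z_n$ are the first $n$ nonzero observations. They are independent, and their common density $g$, that of $X$ given $N>0$, satisfies
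$$1+a\phi_g(t)=e^{\lambda\phi_f(t)}. \tag{1.1}$$
Given a kernel $w$ and a bandwidth $h>0$, let
$$\phi_{\rm emp}(t)=\frac1n\sum_{j=1}^n e^{itZ_j},\qquad \hat\phi(t)=\phi_{\rm emp}(t)\phi_w(ht),\qquad I=[-1/h,1/h].$$
If $1+a\hat\phi$ has no zeros, it has a unique continuous logarithm with value $\lambda$ at $t=0$. This is the distinguished logarithm, denoted by $\operatorname{Log}$ (cf. Chung [3], Theorem 7.6.2). In that case set
$$f_{nh}(x)=\frac1{2\pi\lambda}\int_I e^{-itx}\operatorname{Log}\bigl(1+a\hat\phi(t)\bigr)\,dt,$$
and otherwise set $f_{nh}(x)=0$. The substitution $t\mapsto-t$ shows that $f_{nh}(x)$ is real. The estimator of [13] is
$$\hat f_{nh}(x)=T_n(f_{nh}(x)),\qquad T_n(y)=(M_n\wedge y)\vee(-M_n),$$
where $M_n>0$ is a truncation level.

Section 2 states the results, Section 3 discusses the moment condition on the kernel, and Section 4 contains the proofs.

## 2. Asymptotic behaviour of the estimator

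We work under four basic conditions.

**Condition F.** *The function $\phi_f$ is integrable.*

**Condition W.** *The kernel $w$ is real and integrable, $\int w(u)\,du=1$, and $\phi_w$ vanishes outside $[-1,1]$.*

**Condition H.** *The bandwidth $h=h_n$ satisfies $h\to0$ and $nh\to\infty$.*

**Condition M.** *We have $M_n\to\infty$ and $\log M_n=o(n)$.*

Each is implied by the condition of the same name in [13]. There, in particular, $|t|^\beta\phi_f(t)$ is integrable for some $\beta>0$, $h$ is a multiple of $n^{-\gamma}$ with $0<\gamma<1$, and $M_n=n^\alpha$ with $\alpha>0$. One further condition is needed, only to obtain a rate for the bias.

**Condition B.** *For a given $\beta>0$, the functions $|t|^\beta\phi_f(t)$ and $|u|^\beta w(u)$ are integrable, and $\int u^jw(u)\,du=0$ for all integers $j$ with $1\le j<\beta$.*

This too follows from the assumptions of [13], except for one class of kernels. For that class the theorem printed there is false, as we show in Section 3.

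Since $|e^{\lambda z}-1|\le a|z|$ for $|z|\le1$, equation (1.1) gives
$$|\phi_g(t)|\le|\phi_f(t)|. \tag{2.1}$$
Thus $f$, $g$ and $w$ all have integrable Fourier transforms, and we use their bounded continuous versions. Fix $x\in\mathbb R$ and put
$$\sigma^2=\frac{a^2}{\lambda^2}\,g(x)\int w(u)^2\,du.$$
The letter $C$ denotes constants that may change from line to line but do not depend on $n$, on the sample or on variables of integration.

All our results rest on the following representation.

**Lemma 2.1.** *Assume Conditions F, W, H and M. For all large $n$,*
$$\hat f_{nh}(x)=m_n+L_n+R_n,\qquad L_n=\frac1n\sum_{j=1}^n(\xi_{nj}-\mathrm E\,\xi_{nj}),$$
*where*

(i) *$m_n$ is a real number with $|m_n-f(x)|\le C\int|\phi_f(t)|\,|1-\phi_w(ht)|\,dt\to0$;*

(ii) *$\xi_{n1},\dots,\xi_{nn}$ are real, independent and identically distributed, with $|\xi_{nj}|\le C/h$ and $h\operatorname{Var}[\xi_{n1}]\to\sigma^2$;*

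(iii) *$\mathrm E[R_n^2]\le C(nh)^{-2}$.*

The next four statements carry the same numbers as their counterparts in [13].

**Proposition 2.1.** *Under Conditions F, W, H, M and B,*
$$\mathrm E[\hat f_{nh}(x)]-f(x)=O\Bigl(h^\beta+\frac1{nh}\Bigr).$$

**Proposition 2.2.** *Under Conditions F, W, H and M,*
$$\operatorname{Var}[\hat f_{nh}(x)]=\frac{\sigma^2}{nh}+o\Bigl(\frac1{nh}\Bigr).$$

Together these bound the mean squared error by $O(h^{2\beta}+(nh)^{-1})$, which is $O(n^{-2\beta/(2\beta+1)})$ for $h$ of order $n^{-1/(2\beta+1)}$. Consistency holds even without Condition B, directly by Lemma 2.1.

We come to the main theorem and its version centred at the mean.

**Theorem 2.1.** *Assume Conditions F, W, H, M and B. If $g(x)\ne0$ and $nh^{2\beta+1}\to0$, then*
$$\frac{\hat f_{nh}(x)-f(x)}{\sqrt{\operatorname{Var}[\hat f_{nh}(x)]}}\xrightarrow{\mathcal D}N(0,1).$$

**Theorem 2.2.** *Assume Conditions F, W, H and M. If $g(x)\neq0$, then*
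$$\frac{\hat f_{nh}(x)-\mathrm E[\hat f_{nh}(x)]}{\sqrt{\operatorname{Var}[\hat f_{nh}(x)]}}\xrightarrow{\mathcal D}N(0,1).$$

*Remark 2.1.* In [13], Proposition 2.2 and Theorem 2.2 carry the extra assumption $nh^{1+4\beta}\to0$. We do not need it. Nor do we use the Hölder and Nikol'ski conditions on $f$ or the integrability of its derivatives. As in [13], no moments of $f$ are assumed.

## 3. The order of the kernel

Let $l$ be the integer part of $\beta$. The kernel in [13] is symmetric and "of order $l$", which by Definition 2.3 there means that its moments of orders $1,\dots,l-1$ vanish. Symmetry makes the odd moments vanish too. Hence the assumptions of [13] imply Condition B unless
$$\beta\text{ is not an integer},\qquad l\ge2\text{ is even},\qquad \mu:=\int u^lw(u)\,du\ne0. \tag{3.1}$$
In the convention of Tsybakov [12], whose bias bound is invoked in [13], the $l$th moment vanishes as well, and (3.1) cannot occur. This is presumably the intended reading. The following result shows that it is forced.

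**Proposition 3.1.** *Let $\beta$ and $w$ satisfy the assumptions of [13] together with (3.1). Take $f$ standard normal, $x=0$, $M_n=n$ and $h=n^{-\gamma}$ with $1/(2\beta+1)<\gamma<1/(2l+1)$. Then all hypotheses of Theorem 2.1 of [13] hold as printed, but*
$$\frac{|\hat f_{nh}(0)-f(0)|}{\sqrt{\operatorname{Var}[\hat f_{nh}(0)]}}\to\infty\quad\text{in probability}.$$

An example is $\beta=5/2$ with $\phi_w(t)=(1-t^2)^3$ on $[-1,1]$, for which $w(u)=O(u^{-4})$ and $\mu=6$.

Our Theorem 2.1 therefore covers every pair $(\beta,w)$ for which the printed theorem is true. In case (3.1) it still applies with $l$ in place of $\beta$.

## 4. Proofs

We use two standard facts about the mean $\bar U$ of independent, identically distributed real variables $U_1,\dots,U_n$. If they take values in an interval of length 2, then by Hoeffding's inequality [10],
$$\mathrm P(|\bar U-\mathrm EU_1|>\varepsilon)\le2e^{-n\varepsilon^2/2},\qquad\varepsilon>0. \tag{4.1}$$
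If $|U_1-\mathrm EU_1|\le K$ and $\operatorname{Var}[U_1]=v$, then expanding the fourth power gives
$$\mathrm E[(\bar U-\mathrm EU_1)^4]\le\frac{3v^2}{n^2}+\frac{K^2v}{n^3}. \tag{4.2}$$

**Proof of Lemma 2.1.** Put $D(t)=\phi_{\rm emp}(t)-\phi_g(t)$ and $\psi(t)=\mathrm E\,\hat\phi(t)=\phi_g(t)\phi_w(ht)$, so that
$$\hat\phi(t)-\psi(t)=\phi_w(ht)D(t).$$
Let $\kappa=\int|w(u)|\,du$, which is a bound for $|\phi_w|$.

*Step 1: a formula for the logarithm.* Let $\delta=e^{-\lambda}/(2a)$, and let $B_t$ be the closed disc with centre $\phi_g(t)$ and radius $\delta$. For $u\in B_t$, equation (1.1) gives
$$1+au=e^{\lambda\phi_f(t)}(1+z),\qquad z=ae^{-\lambda\phi_f(t)}(u-\phi_g(t)),\qquad|z|\le\tfrac12.$$
Using the principal branch of the logarithm, define
$$\Lambda_t(u)=\phi_f(t)+\lambda^{-1}\log(1+z).$$
Then $e^{\lambda\Lambda_t(u)}=1+au$ and $\Lambda_t(\phi_g(t))=\phi_f(t)$. Moreover, $\Lambda_t'(u)=a/(\lambda(1+au))$ and $|1+au|\ge e^{-\lambda}/2$. Hence, uniformly in $t\in\mathbb R$ and $u\in B_t$,
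$$|\Lambda_t'(u)|\le C,\qquad|\Lambda_t''(u)|\le C,\qquad|\Lambda_t'(u)-a/\lambda|\le C|u|. \tag{4.3}$$

Since $\phi_g$ vanishes at infinity and $\phi_w(ht)\to1$ uniformly on compact sets, $\sup_t|\psi(t)-\phi_g(t)|\le\delta/2$ for large $n$. On the event
$$A_n=\Bigl\{\sup_{t\in I}|D(t)|\le\frac{\delta}{2\kappa}\Bigr\}$$
we then have $\hat\phi(t)\in B_t$ for every $t$. So $t\mapsto\lambda\Lambda_t(\hat\phi(t))$ is a continuous logarithm of $1+a\hat\phi$, and it equals $\lambda$ at $t=0$. It is therefore the distinguished logarithm, and
$$f_{nh}(x)=\frac1{2\pi}\int_Ie^{-itx}\Lambda_t(\hat\phi(t))\,dt\qquad\text{on }A_n. \tag{4.4}$$

*Step 2: the probability of $A_n$.* Put $\varepsilon=\delta/(10\kappa)$. By dominated convergence we can fix $\eta>0$ such that $V_j=\min(2,\eta|Z_j|)$ has mean at most $\varepsilon$. If $|t-s|\le\eta$, then $|e^{itZ_j}-e^{isZ_j}|\le V_j$, and so
$$|D(t)|\le|D(s)|+\bar V+\mathrm EV_1\le|\operatorname{Re}D(s)|+|\operatorname{Im}D(s)|+|\bar V-\mathrm EV_1|+2\varepsilon.$$
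Every $t\in I$ is within $\eta$ of one of the at most $C/h$ points $s\in I\cap\eta\mathbb Z$. Thus $A_n$ occurs if, at all these points, each of the three random terms on the right is at most $\varepsilon$. By (4.1),
$$\mathrm P(A_n^c)\le Ch^{-1}e^{-n\varepsilon^2/2}. \tag{4.5}$$

*Step 3: the leading terms.* Define
$$m_n=\frac1{2\pi}\int_Ie^{-itx}\Lambda_t(\psi(t))\,dt,\qquad \xi_{nj}=\frac1{2\pi}\int_Ie^{it(Z_j-x)}\phi_w(ht)\Lambda_t'(\psi(t))\,dt. \tag{4.6}$$
Both are real, because replacing $t$ by $-t$ conjugates the integrands.

By (4.3) and (2.1),
$$|\Lambda_t(\psi(t))-\phi_f(t)|\le C|\phi_f(t)|\,|1-\phi_w(ht)|.$$
Outside $I$ the last factor equals 1. Comparing $m_n$ with $f(x)=(2\pi)^{-1}\int e^{-itx}\phi_f(t)\,dt$ gives the bound in (i), which tends to zero by dominated convergence.

By (4.3) and (2.1) again, $|\Lambda_t'(\psi(t))-a/\lambda|\le C|\phi_f(t)|$, and this is integrable. Fourier inversion of $\phi_w$ therefore yields
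$$\Bigl|\xi_{nj}-\frac a\lambda W_j\Bigr|\le C,\qquad W_j=\frac1h\,w\Bigl(\frac{x-Z_j}h\Bigr).$$
In particular $|\xi_{nj}|\le C/h$. Since $g$ is bounded and continuous, $|\mathrm EW_1|\le C$ and
$$h\,\mathrm E[W_1^2]=\int w(u)^2g(x-hu)\,du\to g(x)\int w(u)^2\,du.$$
The standard deviations of $\xi_{n1}$ and $(a/\lambda)W_1$ differ by at most $C$, so (ii) follows.

*Step 4: the remainder.* By (4.6) and Fubini's theorem,
$$L_n=\frac1{2\pi}\int_Ie^{-itx}\Lambda_t'(\psi(t))\bigl(\hat\phi(t)-\psi(t)\bigr)\,dt.$$
Apply Taylor's formula to $\Lambda_t$ on the segment from $\psi(t)$ to $\hat\phi(t)$, which on $A_n$ lies in $B_t$. With (4.3) and (4.4) this gives
$$|f_{nh}(x)-m_n-L_n|\le CQ_n\quad\text{on }A_n,\qquad Q_n=\int_I|D(t)|^2\,dt. \tag{4.7}$$

Let $R_n=\hat f_{nh}(x)-m_n-L_n$. The map $T_n$ has Lipschitz constant 1 and is bounded by $M_n$. Hence $|\hat f_{nh}(x)-T_n(m_n+L_n)|$ is at most $CQ_n$ on $A_n$, by (4.7), and at most $2M_n$ on $A_n^c$. For large $n$ we have $M_n\ge|m_n|+1$, by (i), and then
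$$|T_n(m_n+L_n)-(m_n+L_n)|=(|m_n+L_n|-M_n)_+\le(|L_n|-1)_+\le L_n^2.$$
Altogether,
$$|R_n|\le CQ_n+L_n^2+2M_n1_{A_n^c}. \tag{4.8}$$

Each term on the right has second moment $O((nh)^{-2})$. For the first, (4.2) applied to the real and imaginary parts of $D(t)$ gives $\mathrm E|D(t)|^4\le Cn^{-2}$, so by the Cauchy–Schwarz inequality
$$\mathrm E[Q_n^2]\le\frac2h\int_I\mathrm E|D(t)|^4\,dt\le\frac C{(nh)^2}.$$
For the second, (4.2) and (ii) give $\mathrm E[L_n^4]\le C(nh)^{-2}+C(nh)^{-3}$. For the third, $M_n^2\mathrm P(A_n^c)$ is exponentially small in $n$, by (4.5) and Conditions H and M. This proves (iii). □

**Proof of Proposition 2.1.** Let $k$ be the integer with $k<\beta\le k+1$. For real $v$,
$$\Bigl|e^{iv}-\sum_{j=0}^k\frac{(iv)^j}{j!}\Bigr|\le C\min(|v|^k,|v|^{k+1})\le C|v|^\beta.$$
Put $v=su$ and integrate against $w(u)$. Condition B gives $|1-\phi_w(s)|\le C|s|^\beta$, and then Lemma 2.1(i) gives $m_n-f(x)=O(h^\beta)$. Finally, $\mathrm E[\hat f_{nh}(x)]-m_n=\mathrm ER_n=O((nh)^{-1})$ by Lemma 2.1(iii). □

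**Proof of Proposition 2.2.** By Lemma 2.1,
$$\sqrt{nh}\,\bigl(\hat f_{nh}(x)-\mathrm E[\hat f_{nh}(x)]\bigr)=\sqrt{nh}\,L_n+\sqrt{nh}\,(R_n-\mathrm ER_n). \tag{4.9}$$
The first term on the right has second moment $h\operatorname{Var}[\xi_{n1}]\to\sigma^2$, and the second tends to zero in mean square. So the second moment of the left-hand side tends to $\sigma^2$. □

**Proof of Theorems 2.1 and 2.2.** By Lemma 2.1(ii), $\sqrt{nh}\,L_n$ is a sum of $n$ independent centred variables, each bounded by $C(nh)^{-1/2}\to0$, with total variance tending to $\sigma^2>0$. Lindeberg's condition therefore holds, and $\sqrt{nh}\,L_n$ converges in distribution to $N(0,\sigma^2)$. Theorem 2.2 follows from (4.9), Proposition 2.2 and Slutsky's theorem.

Under the hypotheses of Theorem 2.1, Proposition 2.1 gives
$$\sqrt{nh}\,\bigl(\mathrm E[\hat f_{nh}(x)]-f(x)\bigr)=O\bigl((nh^{2\beta+1})^{1/2}+(nh)^{-1/2}\bigr)\to0.$$
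Hence the centring may be changed from $\mathrm E[\hat f_{nh}(x)]$ to $f(x)$. □

**Proof of Proposition 3.1.** The normal density meets all the smoothness conditions of [13], and $g(0)>0$ because $g$ is a mixture of normal densities. The choice of $\gamma$ gives $nh^{2\beta+1}\to0$ and $nh^{2l+1}\to\infty$.

The ratio $(\phi_w(s)-1)/s^l$ is bounded and tends to $i^l\mu/l!$ as $s\to0$. Also $\Lambda_t'(\phi_g(t))\phi_g(t)=(1-e^{-\lambda\phi_f(t)})/\lambda$, and the integral of $\phi_f$ outside $I$ is $o(h^l)$. So (4.6), (4.3) and dominated convergence give
$$\frac{m_n-f(0)}{h^l}\to\frac{i^l\mu}{2\pi\lambda\,l!}\int t^l\bigl(1-e^{-\lambda\phi_f(t)}\bigr)\,dt.$$
The limit is nonzero, because $l$ is even and $\phi_f>0$. Hence $\sqrt{nh}\,|m_n-f(0)|\to\infty$. On the other hand, $\sqrt{nh}\,(L_n+R_n)$ is bounded in mean square by Lemma 2.1, and $nh\operatorname{Var}[\hat f_{nh}(0)]\to\sigma^2>0$ by Proposition 2.2. The claim follows. □
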